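\documentstyle[12pt]{article}
\title{A Short Proof of the Equidistribution of Zeros of a Ruelle
Zeta-Function\thanks{AMS Subject Classification 37C30, 30C15, 30D20.
Keywords: Iteration, Zeta function, Entire function, Normal family}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}
\maketitle
\begin{abstract}
Eremenko, Levin and Sodin found the limit distribution, as
$c\rightarrow -2-0$, of the zeros of a Ruelle $\zeta$-function of the map
$z\mapsto z^2+c$. We deduce their theorem from one inequality for
the Taylor coefficients, Montel's theorem and the residue theorem.
\end{abstract}

Let $f_c(z)=z^2+c$ with $c<-2$. The Ruelle operator
$$L_cg(x)=\sum_{\{y:f_c(y)=x\}}\frac{g(y)}{[f'_c(y)]^2}$$
acts on functions analytic near the Julia set of $f_c$. Its Fredholm
determinant $D_c$ is a Ruelle $\zeta$-function of $f_c$.
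Levin, Sodin and Yuditskii \cite{LSY} expressed it through the
orbit of the critical point:
\begin{equation}
\label{series}
D_c(\lambda)=1+\sum_{n=1}^{\infty}\frac{\lambda^n}{2^nr_1\ldots r_n},
\qquad r_1=c,\quad r_{n+1}=r_n^2+c.
\end{equation}
The zeros of $D_c$ are the reciprocals of the eigenvalues of $L_c$, so they
govern the decay of correlations for the corresponding Gibbs state.
They were studied by Levin \cite{L}, and their limit distribution as
$c\rightarrow -2$ was determined by Eremenko, Levin and Sodin \cite{ELS}.

As in \cite{ELS}, the starting point here is the series (\ref{series}).
We need nothing else from these papers. Section 1 contains the whole
proof of the theorem, and Section 2 adds two complements.
\vspace{.2in}

{\bf 1}. Fix $R>4$. Let $\mu_c$ be the probability measure which gives
equal mass to the zeros of $D_c$ in the disk $|\lambda|<R$, counted with
multiplicity. The case $R=1000$ of the following statement is Theorem 1 of
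\cite{ELS}.

\begin{theorem}
As $c\rightarrow -2-0$, the weak limit of $\mu_c$ exists and is the
normalized arc length on the circle $|\lambda|=4$.
\end{theorem}

{\sl Remarks.} The proof in \cite{ELS} estimates the critical orbit
from both sides, finds the asymptotics of a cut-off index $k$ and of the
product $r_1\ldots r_k$, and locates an annulus where one term of the series
dominates. The limit of the subharmonic functions $k^{-1}\log|D_c|$
is then found by a compactness theorem, a theorem of Brelot and the
Maximum Principle, and one passes to Riesz measures.
Eremenko \cite[Example 2]{E} later shortened the identification of the limit.
He quotes the growth estimate from \cite{ELS} and still relies on the
convergence theory of subharmonic functions.

Below, Lemma 1 replaces all the estimates, and no potential theory is used.
We divide the function by $z^k$ instead of dividing its logarithm by $k$.
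This gives a normal family, and one contour integral then controls both the
moduli and the arguments of the zeros.
Comparison with the $k$-th term is an idea from \cite{ELS}; it is the analogue
of the classical passage to the reversed polynomial. The last step,
from bounded power sums of zeros to equidistribution, is the one in
Szeg\H{o}'s proof of the Jentzsch--Szeg\H{o} theorem
(\cite{S}, see also \cite[Section 3.3]{F}).
\vspace{.1in}

{\em Proof.} Put $T=R/4>1$ and
$$F_c(z)=D_c(4z)=\sum_{n=0}^{\infty}a_nz^n,\qquad
a_0=1,\quad a_n=\frac{2^n}{r_1\ldots r_n}.$$
We have to show that the zeros of $F_c$ in $|z|<T$ become uniformly
distributed on the unit circle.

\begin{lemma}
For all $n\geq 0$ we have $|a_{n+1}|\leq |a_n|^2$.
\end{lemma}

{\em Proof.} If $|r_n|\geq|c|$, then $r_n^2/2\geq |c|$, because $|c|>2$.
Hence
$$r_{n+1}=r_n^2-|c|\geq r_n^2/2\geq |c|.$$
Since $r_1=c$, this holds for all $n\geq 1$. So the ratios
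$q_n=|a_n/a_{n-1}|=2/|r_n|$ satisfy $q_{n+1}\leq q_n^2$.
Now $q_1<1=a_0$, and if $q_n\leq|a_{n-1}|$, then
$q_{n+1}\leq q_n|a_{n-1}|=|a_n|$. Thus $q_{n+1}\leq|a_n|$ for all
$n\geq 0$, which is the assertion of the lemma.
\vspace{.1in}

Since $|a_1|<1$, the sequence $|a_n|$ decreases to zero. Let $k=k(c)$ be the
last index with $|a_k|\geq 1/2$. By Lemma 1,
\begin{equation}
\label{coef}
|a_n|\leq 1\quad (n\geq 0),\qquad |a_{k+j}|\leq 2^{-2^{j-1}}\quad (j\geq 1).
\end{equation}
For $c=-2$ the sequence $(r_n)$ is $-2,2,2,\ldots$. By continuity each
$|a_n|$ tends to $1$ as $c\rightarrow -2$, and so $k\rightarrow\infty$.

Define a holomorphic function on the complement of the unit circle by
$$G_c(z)=\left\{\begin{array}{ll}
F_c(z), & |z|<1,\\
z^{-k}F_c(z), & |z|>1.
\end{array}\right.$$
By (\ref{coef}), $|G_c(z)|$ does not exceed
$$\sum_{j=0}^{\infty}|z|^j\quad\mbox{if }|z|<1,\qquad
\sum_{j=0}^{\infty}|z|^{-j}+\sum_{j=1}^{\infty}2^{-2^{j-1}}|z|^j
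\quad\mbox{if }|z|>1.$$
These bounds are locally finite and do not depend on $c$. So by Montel's
theorem every sequence $c\rightarrow-2$ has a subsequence along which
$G_c$ converges to a holomorphic function $G$, locally uniformly off the unit
circle. It is enough to prove the theorem along such a subsequence, and
for the rest of the proof $c$ runs through it.

The mean value of $G_c$ on the circle $|z|=t$ is $1$ for $t<1$ and $a_k$ for
$t>1$. As $|a_k|\geq 1/2$, the function $G$ does not vanish identically on
either side of the unit circle. Therefore, for all $t\neq 1$ outside a
countable set, $G$ has no zeros on $|z|=t$, and
$G'_c/G_c\rightarrow G'/G$ uniformly there. On such a circle
$F'_c/F_c$ equals $G'_c/G_c$ if $t<1$, and $k/z+G'_c/G_c$ if $t>1$.
Let $z_j$ be the zeros of $F_c$. For each fixed integer $m\geq 0$
the residue theorem gives
\begin{equation}
\label{main}
\sum_{|z_j|<t}z_j^m=\frac{1}{2\pi i}\int_{|z|=t}z^m\frac{F'_c(z)}{F_c(z)}\,dz
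=\left\{\begin{array}{ll}
k+O(1), & m=0,\;t>1,\\
O(1) & \mbox{otherwise.}
\end{array}\right.
\end{equation}

Take $m=0$. The number $n_c(t)$ of zeros in $|z|<t$ is monotone in $t$,
so the exceptional radii do not matter, and we get
\begin{equation}
\label{count}
n_c(t)=O(1)\;\mbox{ for every }t<1,\qquad
n_c(t)=k+O(1)\;\mbox{ for every }t>1.
\end{equation}
Thus the disk $|z|<T$ contains $k+O(1)\rightarrow\infty$ zeros, and
only $O(1)$ of them lie outside any given neighborhood of the unit circle.
Let $\mu$ be a weak limit point of the normalized counting measures of these
zeros. Then $\mu$ is a probability measure on the unit circle.

Now take $m\geq 1$ and a non-exceptional $t\in(1,T)$. By (\ref{count}),
extending the sum in (\ref{main}) to $|z_j|<T$ adds $O(1)$ terms of modulus at
most $T^m$, so the sum remains bounded. Dividing by $n_c(T)$ we obtain
$$\int z^m\,d\mu=0,\qquad m=1,2,\ldots.$$
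By conjugation the same is true for negative $m$. So $\mu$ has the Fourier
coefficients of the normalized arc length, and coincides with it.
Since the probability measures on $|z|\leq T$ form a weakly compact set,
the theorem follows.
\vspace{.2in}

{\bf 2}. Weak convergence says that the zeros which stay away from the
circle form a vanishing proportion of all zeros in the disk. The argument
above gives more.

\begin{proposition}
For every $\epsilon>0$ the number of zeros of $D_c$ with $|\lambda|<R$ and
$\left||\lambda|-4\right|>\epsilon$ remains bounded as $c\rightarrow -2$.
\end{proposition}

{\em Proof.} Otherwise this number tends to infinity along some sequence.
But (\ref{count}) holds along a subsequence, which is a contradiction.
\vspace{.1in}

We have counted zeros with multiplicity, as do the Riesz measures in
\cite{ELS}. The next statement shows that Theorem 1 is also true if
each distinct zero is counted once.

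\begin{proposition}
The total multiplicity of the multiple zeros of $D_c$ in $|\lambda|<R$
remains bounded as $c\rightarrow -2$.
\end{proposition}

{\em Proof.} Again it is enough to find, in any sequence $c\rightarrow-2$, a
subsequence along which this is true. We may assume (\ref{count}), so only
the zeros of $F_c$ with $3/4\leq|z|\leq T$ need attention.

We multiply by $1-z$, as in the Enestr\"om--Kakeya theorem.
Since $a_n<0$ for $n\geq 1$, we have $(1-z)F_c=A_c+z^kB_c$, where
$$A_c(z)=1-(1+|a_1|)z,\quad B_c(z)=\sum_{n=2}^{\infty}p_nz^{n-k},\quad
p_n=|a_{n-1}|-|a_n|\geq 0.$$
For $0\leq j\leq k-2$, Lemma 1 gives
$|a_{k-j}|\geq 2^{-2^{-j}}\geq 1-2^{-j}$, so $p_{k-j}\leq 2^{-j}$.
For $j\geq 1$ we have $p_{k+j}\leq|a_{k+j-1}|$, and (\ref{coef}) applies.
Hence the functions $B_c$ are locally uniformly bounded in $|z|>1/2$,
and along a subsequence they converge there to a function $B$.
Moreover $B(1)=\lim|a_1|=1$.

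With $Q=A_c+z^kB_c$ we have
$$A_cQ'-A'_cQ=kz^{k-1}W_c,\qquad
W_c=A_cB_c+\frac{z}{k}(A_cB'_c-A'_cB_c).$$
So a zero of $F_c$ of order $\ell\geq 2$ in $|z|>1/2$ is a zero of $W_c$ of
order at least $\ell-1\geq \ell/2$. But $W_c\rightarrow(1-2z)B\not\equiv 0$
locally uniformly in $|z|>1/2$. By Hurwitz's theorem $W_c$ has $O(1)$ zeros in
$3/4\leq|z|\leq T$, and the proposition follows.
\vspace{.1in}

{\sl Remark.} The proofs of Theorem 1 and Proposition 1 use only the
following properties of the coefficients: $a_0=1$, $|a_1|<1$,
$|a_{n+1}|\leq|a_n|^2$, and $|a_n|\rightarrow 1$ for each $n$ as the parameter
tends to its limit. They all hold for Hardy's functions \cite{H}
$$\sum_{n=0}^{\infty}b^{1-2^n}z^n,\qquad b\rightarrow 1+0.$$
So we also recover the observation, made in \cite{ELS}, that the zeros of these
functions in any disk $|z|<T$, $T>1$, become uniformly distributed on the unit
circle.

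\end{document}
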